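\documentclass[oneside,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[A short proof of uniqueness]{Nonlinear local perturbations of the higher-order fractional Schr\"odinger equation: A short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covi, Lai and Yan proved that partial exterior measurements determine the potential and a polynomial local nonlinearity in the higher-order fractional Schr\"odinger equation. We give a short proof of their theorem, under weaker assumptions. Up to a known term, the Dirichlet-to-Neumann map is the local inverse of the nonlinear operator, placed between a linear map with dense range and an injective one. It therefore determines the whole operator at once. The proof needs only the inverse function theorem and an elementary lemma on the kernel $|x-y|^{-n-2s}$, which we prove.
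\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$, $n\ge 1$, and write $\Omega_e:=\R^n\setminus\overline\Omega$. For a noninteger $s>0$, the operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. This note concerns the exterior value problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^s u+q(x)u+\PP(u)=0 &\hbox{ in }\Omega,\\
u=f &\hbox{ in }\Omega_e,
\end{cases}
\end{equation}
whose nonlinear term is
\begin{equation}\label{eq:P}
\PP(u):=\sum_{k=1}^{K-1}u^k\sum_{|\sigma|\le m}a_{\sigma,k}(x)D^\sigma u .
\end{equation}
Here $K\ge2$ and $m\ge0$ are integers, $D^\sigma=\p_1^{\sigma_1}\cdots\p_n^{\sigma_n}$, and all functions are real-valued.

For small $f\in C_c^\infty(\Omega_e)$, problem \eqref{eq:main} has exactly one small solution $u_f$ (Proposition~\ref{prop:wp}). The measurements are given by the Dirichlet-to-Neumann (DN) map
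\[
\Lambda f:=(-\Delta)^s u_f|_{\Omega_e},
\]
and the inverse problem is to find $q$ and $\PP$ from a part of this map. We prove the following result.

\begin{theorem}[Unique determination]\label{thm:main}
Let $\Omega\subset\R^n$ be bounded and open, and let $s\notin\mathbb Z$ satisfy $s>n/2$ and $s\ge m$. For $j=1,2$, let $0\le q_j\in L^\infty(\Omega)$, let $\PP_j$ be given by \eqref{eq:P} with coefficients $a^{(j)}_{\sigma,k}\in L^\infty(\Omega)$, and let $\Lambda_j$ be the corresponding DN-map. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Assume that, for each $f\in C_c^\infty(W_1)$,
\begin{equation}\label{eq:data}
\Lambda_1(tf)|_{W_2}=\Lambda_2(tf)|_{W_2}\quad\hbox{for all sufficiently small }t>0 .
\end{equation}
Then $q_1=q_2$ and $a^{(1)}_{\sigma,k}=a^{(2)}_{\sigma,k}$ almost everywhere in $\Omega$, for all $|\sigma|\le m$ and $1\le k\le K-1$.
\end{theorem}

This contains the main theorem of Covi, Lai and Yan \cite[Theorem~1.1]{CLY25}. They assume in addition that $\p\Omega$ is smooth, that $\lfloor s\rfloor>\max\{m,n/2\}$, and that $a^{(j)}_{\sigma,k}\in C(\overline\Omega)$, in which case the coefficients agree everywhere. Their DN-maps are assumed to agree on $W_2$ for all $f$ in a small ball of $C_c^\infty(W_1)$, which implies \eqref{eq:data}.

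\subsection{Motivation and connection to the literature}

Ghosh, Salo and Uhlmann \cite{GSU20} solved the linear problem for $0<s<1$ by means of unique continuation and Runge approximation. Higher powers of the Laplacian were treated in \cite{CMR21}, and linear differential perturbations in \cite{CMRU22}. For nonlinear fractional equations, a common tool is the higher-order linearization of \cite{KLU18,LLLS21}; see \cite{LL22,LO22} and the recent work \cite{FL26}.

The proof in \cite{CLY25}, which is the only one known to us, uses this tool. It solves \eqref{eq:main} with the help of H\"older regularity theory, and expands the solution to order $K$ in $K$ parameters. The potential is then obtained from the linear uniqueness theorem of \cite{CMR21}. The other coefficients follow from integral identities, Runge approximation, and inductions on $k$ and $|\sigma|$.

A shorter scheme is known for related equations, and it is the closest to our argument. It appears in the work of Li \cite{Li21} and of Lin, Tyni and Zimmermann \cite{LTZ24}, who point out that it applies to semilinear fractional Schr\"odinger equations; see also \cite{FYZ24}. Unique continuation first shows that the two nonlinear solutions coincide. One then linearizes them to first order, applies a Runge theorem for the linearized equation, and recovers the homogeneous terms of the nonlinearity one after another.

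We keep the first step of that scheme and remove the others. With $w=u-f$, problem \eqref{eq:main} becomes $A(w)=Tf$. Here $A$ is a polynomial map which contains all the unknowns, and $T$ is a known linear map. Up to a known term, the DN-map equals
\[
-\,T^*\circ A^{-1}\circ T .
\]
The map $T$ has dense range, equivalently $T^*$ is injective, and $A^{-1}$ is analytic. Hence the data determine $A^{-1}$ near zero, and so they determine $A$. No expansion of the solutions, approximation by solutions, or induction over the coefficients is needed. The linear uniqueness theorem is not used either: it is the case $\PP_j=0$.

The separate ingredients are not new. The injective map $T^*$ is the basis of the reconstruction method in \cite{GRSU20}. For the linear equation, solutions are written as the Green operator applied to $Tf$ in \cite{HL26}, for example. Small solutions are constructed by the implicit function theorem in \cite{LLLS21}. Lemma~\ref{lem:dense} is a special case of the unique continuation property of \cite{GSU20,CMR21}, and the duality in it is the one behind Runge approximation. We prove this case directly, combining the classical argument by inversion and moments, which goes back to Riesz \cite{Rie38}, with repeated application of the Laplacian to the kernel, as in Krylov \cite{Kry19}. What we contribute is the use of the factorization to identify the nonlinear operator in one step.

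\subsection{Outline of the article}

Section~\ref{sec:pre} solves the forward problem and factorizes the DN-map. Section~\ref{sec:dense} shows that $T$ has dense range. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Throughout this section, $\Omega$, $s$, $m$, $q$ and $\PP$ satisfy the assumptions of Theorem~\ref{thm:main}.

\subsection{Function spaces}

Let $H:=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the Sobolev space $H^s(\R^n)$, and let $H^*$ be its dual. The elements of $H$ vanish outside $\Omega$. If $\p\Omega$ is smooth, they are exactly the functions in $H^s(\R^n)$ that vanish in $\Omega_e$; see \cite[Chapter~3]{McL00}. We write
\[
(u,v)_s:=\int_{\R^n}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx .
\]
This form is coercive on $H$. Indeed, $|\widehat w|\le|\Omega|^{1/2}\|w\|_{L^2}$ for $w\in H$, so splitting the Plancherel integral at $|\xi|=r$ gives
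\[
\|w\|_{L^2}^2\le C r^n|\Omega|\,\|w\|_{L^2}^2+r^{-2s}(w,w)_s ,
\]
and the first term on the right is absorbed when $r$ is small.

\subsection{The forward problem}

Given $f\in C_c^\infty(\Omega_e)$, a (weak) solution of \eqref{eq:main} is a function $u\in f+H$ such that
\[
(u,\phi)_s+\int_\Omega\big(qu+\PP(u)\big)\phi\,dx=0\quad\hbox{for all }\phi\in H .
\]
Define $A:H\to H^*$ and $T:C_c^\infty(\Omega_e)\to H^*$ by
\[
\LA A(w),\phi\RA:=(w,\phi)_s+\int_\Omega\big(qw+\PP(w)\big)\phi\,dx,
\qquad
\LA Tf,\phi\RA:=-(f,\phi)_s .
\]
Since $f=0$ in $\Omega$, the function $u=f+w$ with $w\in H$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:Aw}
A(w)=Tf .
\end{equation}

We solve \eqref{eq:Aw} by the analytic form of the inverse function theorem; see \cite[Section~4.5]{BT03}. A \emph{continuous polynomial} is a finite sum of maps $w\mapsto Q(w,\dots,w)$ with $Q$ bounded and multilinear.

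\begin{theorem}[Inverse function theorem]\label{thm:ift}
Let $A:X\to Y$ be a continuous polynomial between Banach spaces. Suppose that $A(0)=0$ and that $A'(0)$ is an isomorphism. Then $A$ maps some open neighborhood $U$ of $0$ bijectively onto an open ball $\BB$ centered at $0$, and the inverse $S:\BB\to U$ is analytic.
\end{theorem}

This is the usual inverse function theorem applied to the complexification of $A$, since complex differentiable maps are analytic.

\begin{prop}[Well-posedness]\label{prop:wp}
Theorem~\ref{thm:ift} applies to $A:H\to H^*$. Consequently, whenever $Tf\in\BB$, and in particular when $\|f\|_{H^s}$ is small, problem \eqref{eq:main} has exactly one solution in $f+U$, namely
\[
u_f=f+S(Tf).
\]
\end{prop}

\begin{proof}
Since $s>n/2$, we have $H^s(\R^n)\subset L^\infty(\R^n)$. Together with $|\sigma|\le m\le s$, this gives
\[
\|a_{\sigma,k}\,w_1\cdots w_k\,D^\sigma w_{k+1}\|_{L^2(\Omega)}\le C\|w_1\|_{H^s}\cdots\|w_{k+1}\|_{H^s}.
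\]
Hence $A$ is a continuous polynomial, and $A(0)=0$. Its linear part is given by the form $(w,\phi)_s+\int_\Omega qw\phi\,dx$, which is coercive because $q\ge0$. Thus $A'(0)$ is an isomorphism by the Lax--Milgram theorem. The last assertion follows from \eqref{eq:Aw}.
\end{proof}

By the uniqueness statement, any family of solutions with exterior values $tf$ that tends to $0$ in $H^s(\R^n)$ as $t\to0$ coincides with $u_{tf}$ for small $t$. The solutions used in \cite{CLY25} have $H^s$ norm $O(t)$. So condition \eqref{eq:data} has the same meaning there as here, and it does not depend on the choice of $U$.

\subsection{The Dirichlet-to-Neumann map}

Let $f,g\in C_c^\infty(\Omega_e)$ with $Tf\in\BB$. By definition $\LA\Lambda f,g\RA=(u_f,g)_s$. Inserting $u_f=f+S(Tf)$, we obtain the factorization
\begin{equation}\label{eq:factor}
\LA\Lambda f,g\RA=(f,g)_s-\LA Tg,S(Tf)\RA .
\end{equation}
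On the right-hand side, only $S$ depends on $q$ and $\PP$.

\section{Density of the exterior sources}\label{sec:dense}

The following lemma is the only place where we use $s\notin\mathbb Z$.

\begin{lemma}\label{lem:dense}
Let $W\subset\Omega_e$ be nonempty and open. If $w\in H$ satisfies $\LA Tg,w\RA=0$ for all $g\in C_c^\infty(W)$, then $w=0$. Consequently, $T(C_c^\infty(W))$ is dense in $H^*$.
\end{lemma}

\begin{proof}
After a translation, $0\in W$. For a multi-index $\alpha$ and an integer $N\ge0$, consider the smooth function
\[
M_{\alpha,N}(x):=\int_\Omega\frac{y^\alpha\,w(y)}{|x-y|^{n+2s+2N}}\,dy,\qquad x\in W .
\]
The convolution kernel of $(-\Delta)^s$ is radial and homogeneous of degree $-n-2s$, so it equals $c|x|^{-n-2s}$ away from the origin. Here $c\ne0$, since otherwise the kernel would be supported at the origin and $|\xi|^{2s}$ would be a polynomial. For $g\in C_c^\infty(W)$ the supports of $g$ and $w$ are disjoint, and therefore
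\[
0=(g,w)_s=\int_\Omega w\,(-\Delta)^sg\,dy=c\int_W g\,M_{0,0}\,dx .
\]
Thus $M_{0,0}\equiv0$.

Put $b=n+2s+2N$, and let $e_i$ be the $i$th unit multi-index. Differentiation under the integral sign gives
\[
\Delta M_{\alpha,N}=b(b+2-n)M_{\alpha,N+1},\qquad
\p_iM_{\alpha,N}=b\,\big(M_{\alpha+e_i,N+1}-x_iM_{\alpha,N+1}\big).
\]
Both constants are positive. So $M_{\alpha,N}\equiv0$ implies first $M_{\alpha,N+1}\equiv0$ and then $M_{\alpha+e_i,N+1}\equiv0$. It follows that $M_{\alpha,|\alpha|}\equiv0$ for every $\alpha$. At $x=0$ this reads
\[
\int_\Omega\Big(\frac{y}{|y|^2}\Big)^{\alpha}\,\frac{w(y)}{|y|^{n+2s}}\,dy=0 .
\]
The map $y\mapsto y/|y|^2$ is continuous and injective on the compact set $\overline\Omega$. By the Stone--Weierstrass theorem, the polynomials in $y/|y|^2$ are dense in $C(\overline\Omega)$. Hence $w=0$.

Since $H$ is reflexive, the density statement follows from the Hahn--Banach theorem.
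\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $A_j$ and $S_j$ be the maps of Section~\ref{sec:pre} associated with $q_j$ and $\PP_j$. Let $\BB\subset H^*$ be an open ball centered at $0$ on which both $S_1$ and $S_2$ are defined.

\subsection{Recovering the operator}

Take $f\in C_c^\infty(W_1)$ with $Tf\in\BB$, and $g\in C_c^\infty(W_2)$. The function
\[
t\mapsto\LA Tg,\,S_1(tTf)-S_2(tTf)\RA
\]
is analytic on an open interval containing $[0,1]$. By \eqref{eq:data} and \eqref{eq:factor} it vanishes for small $t>0$, so it also vanishes at $t=1$. As $g$ is arbitrary, Lemma~\ref{lem:dense} with $W=W_2$ gives
\[
S_1(Tf)=S_2(Tf).
\]
By Lemma~\ref{lem:dense} with $W=W_1$, these points $Tf$ are dense in $\BB$. Hence $S_1=S_2$ on $\BB$ by continuity. The set $S_1(\BB)$ is a neighborhood of $0$ in $H$, and each of its points has the form $w=S_1(F)=S_2(F)$ with $F\in\BB$. For such a point $A_1(w)=F=A_2(w)$. Therefore
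\begin{equation}\label{eq:equalA}
A_1(w)=A_2(w)\quad\hbox{for all sufficiently small }w\in H .
\end{equation}

\subsection{Recovering the coefficients}

Set $\widetilde q:=q_1-q_2$ and $\widetilde a_{\sigma,k}:=a^{(1)}_{\sigma,k}-a^{(2)}_{\sigma,k}$. Identity \eqref{eq:equalA} says that $\widetilde q\,w+\PP_1(w)-\PP_2(w)=0$ in $L^2(\Omega)$ for all small $w\in H$. Fix a ball $\omega\subset\subset\Omega$. Given $\xi\in\R^n$, choose $h\in C_c^\infty(\Omega)$ equal to $e^{x\cdot\xi}$ on $\omega$. Taking $w=th$, we find for all small $t$ that
\[
t\,e^{x\cdot\xi}\,\widetilde q(x)+\sum_{k=1}^{K-1}t^{k+1}e^{(k+1)x\cdot\xi}\sum_{|\sigma|\le m}\widetilde a_{\sigma,k}(x)\,\xi^\sigma=0\quad\hbox{in }L^2(\omega).
\]
A polynomial with coefficients in $L^2(\omega)$ that vanishes on an open set has zero coefficients. Applied in the variable $t$, this gives $\widetilde q=0$ and $\sum_{\sigma}\widetilde a_{\sigma,k}\,\xi^\sigma=0$ in $L^2(\omega)$, for each $k$ and each $\xi$. Applied in the variable $\xi$, it gives $\widetilde a_{\sigma,k}=0$ in $L^2(\omega)$. Countably many balls $\omega$ cover $\Omega$, so Theorem~\ref{thm:main} is proved. \qed

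\begin{remark}
The $C^1$ inverse function theorem would also suffice, if one borrows the rescaling used in \cite{Li21,LTZ24}. For $f\in C_c^\infty(W_1)$ and small $t>0$, Lemma~\ref{lem:dense} gives $S_1(tTf)=S_2(tTf)=:w_t$, so that $(A_1-A_2)(w_t)=0$. Suppose that $A_1-A_2$ has a lowest nonzero homogeneous part $Q$, of degree $d$. Dividing by $t^d$ and letting $t\to0$ yields $Q(A_1'(0)^{-1}Tf)=0$. Then $Q=0$ by density, a contradiction.
\end{remark}

\end{document}
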